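# Planar Min-Sum of Diameters Clustering in Almost Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *min-sum of diameters* problem asks for a partition of $n$ points into at most $k$ clusters of smallest total diameter. In the Euclidean plane the corresponding problems for radii and for perimeters are polynomial. For diameters, the exponent of the best published exact algorithms has been linear in $k$ since 1991. We solve the planar problem exactly in time $n^{O(\log k)}$, and also in time $n^{O(\log\log\log\Delta)}(\log\Delta)^{O(1)}$, where $\Delta$ is the spread of the points. For rational inputs of length $L$ this gives $n^{O(\log\log n)}L^{O(1)}$ operations, whatever the value of $k$. We do not obtain a polynomial bound.

## 1 Introduction

Let $P$ be a set of $n$ points in the Euclidean plane, and let $2\le k\le n$. The *min-sum of diameters problem* (MSD) asks for a partition of $P$ into at most $k$ sets, called *clusters*, that minimizes the sum of their diameters. The number $k$ is part of the input. The *spread* of $P$ is the ratio of its largest to its smallest positive distance. Throughout, $\Delta$ is the maximum of the spread and $16$, and logarithms are binary.

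**Theorem 1.1 (main theorem).** *Planar MSD can be solved exactly by deterministic algorithms with running times*

*(a) $n^{O(\log k)}$;*

*(b) $n^{O(\log\log\log\Delta)}(\log\Delta)^{O(1)}$.*

*The same bounds hold for minimizing $\sum_C g(\operatorname{diam}C)$, where $g\colon\mathbb R_{\ge0}\to\mathbb R_{\ge0}$ is any nondecreasing subadditive function that can be evaluated in constant time.*

The model is the real RAM with square roots. Some assumption of this kind is customary, since it is not known how to compare sums of square roots in polynomial time. The general objective includes concave powers of the diameter and a fixed charge per cluster. It also includes rounded diameters, which gives a statement in the bit model.

**Corollary 1.2.** *Suppose that the coordinates are rational, with total encoding length $L$. An optimal clustering can be found with $n^{O(\log\log n)}L^{O(1)}$ real RAM operations. For every $0<\varepsilon<1$, a Turing machine can find a $(1+\varepsilon)$-approximate clustering in time $n^{O(\log\log n)}(L+\log\frac1\varepsilon)^{O(1)}$.*

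Consequently, unless $\mathrm{NP}\subseteq\mathrm{DTIME}(N^{O(\log\log N)})$, planar MSD has no NP-hardness reduction, even with an exponentially small gap between the optima of yes- and no-instances.

The theorem stops short of a polynomial algorithm, and whether one exists remains open. The constants hidden in the exponents are very large, and we make no claim of practicality.

**Why diameters are harder than radii.** A disk is determined by three points, so a dynamic program can guess the few disks that cross a cut. A cluster of given diameter has no such short description. Its outline can consist of many circular arcs, and including a point on one side may exclude points on the opposite side. Small clusters of many different sizes may lie close to this outline. We show how to compute, in spite of this, a list of polynomially many sets that contains all clusters of an optimal solution.

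### 1.1 Previous work

**General metrics.** MSD was studied by Brucker [Bru78] and by Hansen and Jaumard [HJ87]. In general metrics it is NP-hard to approximate within any factor below $2$ [DMR+00]. Behsaz and Salavatipour [BS15] solved it in time $n^{O(k^2)}$. Banerjee, Bartal, Gottlieb and Hovav [BBGH25] reduced this to $n^{O(k)}$, and Grandoni, Gupta and Yadav [GGY26] to $n^{k+O(1)}$.

**The plane.** Two clusters can be found in near-linear time [Her92]. Capoyleas, Rote and Woeginger [CRW91] gave an $n^{O(k)}$ algorithm, based on the linear separability of optimal clusters. For unbounded $k$ there is a polynomial-time approximation scheme [BS15]. We know of no published exact algorithm with exponent $o(k)$, and of no hardness result.

In contrast, Gibson, Kanade, Krohn, Pirwani and Varadarajan [GKK+12] minimize the sum of radii in polynomial time. Abrahamsen et al. [AAB+18] do the same for the sum of perimeters.

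**Techniques that we borrow.** The merging inequality of Lemma 3.1 is basic to [BS15, BBGH25]. Finding a gap between projected clusters is also the main step in [GGY26, FG26]. Lemma 3.2 cuts a box across its longest side at a level chosen by averaging. This is the method of [GKK+12, AAB+18]; Amiri [Ami26] uses it for disjoint shortest paths.

### 1.2 Organization

Section 2 gives an overview, and Section 3 collects the basic facts. Sections 4 and 5 prove the two structural theorems. Section 6 gives the algorithm and proves Theorem 1.1 and Corollary 1.2. Section 7 lists what remains open.

## 2 The argument in brief

**From small clusters to large ones.** Given a short list that contains all optimal clusters, a dynamic program over boxes finds the optimum. We build such a list in order of increasing diameter. The task is thus to recover one cluster $B$ when all smaller clusters are already on the list.

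**Fences.** First we isolate $B$. We show that $B$ is enclosed by a *fence* of constantly many line segments that splits no cluster and encloses only smaller ones. The description of a fence does not refer to the list. This keeps the list from growing from one round to the next.

**Opposite sectors.** We enclose $B$ in a body $W$ of constant width and assemble $B$ from pairs of opposite sectors of $W$. Such a pair can be optimized by itself once we have separated it, together with the small clusters near it, from the rest. This requires a cut that runs down to $W$ at two antipodal points and splits few clusters.

**Areas.** An interval of directions corresponds to two opposite arcs of $\partial W$. We call the product of their lengths its *area*. Each arc is within a constant times the area of a single circle. Hence a cut can follow $\partial W$ closely, using few circles, from an interval to a subinterval of much smaller area. Each such step halves the number of clusters in the way, which gives the exponent $O(\log k)$.

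**Staircases.** If the two arcs have comparable lengths, the cut can instead descend in steps whose heights are squared each time. There are only $O(\log\log\Delta)$ steps. The whole staircase is determined by a constant number of real parameters and one bit per step. The clusters that obstruct these particular heights have total weight $O(\log\log\Delta)$. So $O(\log\log\log\Delta)$ halving steps lead to a place where a staircase can finish the cut.

## 3 Preliminaries

We write $d(C)$ for the diameter of $C$, and $D(x,r)$ for the closed disk with center $x$ and radius $r$. The *hull* of a set is its convex hull. A set $X$ *splits* $C$ if it contains some but not all points of $C$.

We use the following fact [BPR06]. For $s$ polynomials of bounded degree in a bounded number of real variables, all realizable sign vectors can be listed with $s^{O(1)}$ arithmetic operations. For rational coefficients the bit complexity is polynomial too. In particular, we can list the subsets of $P$ cut out by half-planes, disks, boxes or sectors in polynomial time.

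### 3.1 The optimal clustering

The *key* of a family $\mathcal S$ of subsets of $P$ is
$$\Big(\sum_{C\in\mathcal S}g(d(C)),\ \ |\mathcal S|,\ \ \sum_{C\in\mathcal S}d(C)^2\Big).$$
Order the subsets of $P$ by diameter, breaking ties lexicographically. Call $\mathcal S$ *better* than $\mathcal S'$ if its key is lexicographically smaller, or if the keys agree and the first member of $\mathcal S\triangle\mathcal S'$ lies in $\mathcal S$. This is a total order. It is preserved when the same new sets are added to both families.

Let $\mathcal C$ be the best partition of $P$ into at most $k$ sets. From now on, *cluster* means a member of $\mathcal C$.

**Lemma 3.1.** *Let $\mathcal S\subseteq\mathcal C$.*

*(a) $\mathcal S$ is the best partition of $\bigcup\mathcal S$ into at most $|\mathcal S|$ sets.*

*(b) If $|\mathcal S|\ge2$, then $\sum_{C\in\mathcal S}d(C)<d(\bigcup\mathcal S)$.*

*(c) If all hulls of $\mathcal S$ meet a set of diameter $\ell$, then the members of $\mathcal S$ other than the two largest have total diameter at most $\ell$.*

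*Proof.* A better partition in (a) would improve $\mathcal C$. If (b) failed, merging $\mathcal S$ would reduce the number of clusters, and it would not increase the cost, because $g$ is nondecreasing and subadditive. In (c), $d(\bigcup\mathcal S)$ is at most $\ell$ plus the two largest diameters, so (b) applies. ∎

### 3.2 Clustering from a list

**Lemma 3.2.** *Let $\mathcal K$ be a family of subsets of $P$ that contains all singletons. For $Y\subseteq P$ and $j\le k$, a procedure $\mathrm{Part}(Y,j)$ runs in time $(n|\mathcal K|)^{O(1)}$ and either fails or returns a partition of $Y$ into at most $j$ sets. If $Y=\bigcup\mathcal S$ with $\mathcal S\subseteq\mathcal C\cap\mathcal K$ and $|\mathcal S|\le j$, it returns a partition at least as good as $\mathcal S$.*

*Proof.* Let $\mathcal G$ consist of the members of $\mathcal K$ and of all sets obtained from $Y\cap Q$, for an axis-parallel box $Q$, by removing at most $30$ members of $\mathcal K$. For $X\in\mathcal G$ and $j\le k$, in order of increasing $|X|$, let $T(X,j)$ be the best of the following partitions:

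- the trivial partition of $X$, if it has at most $j$ parts;
- the unions $T(X_1,j_1)\cup T(X_2,j-j_1)$, where $X$ is the disjoint union of nonempty sets $X_1,X_2\in\mathcal G$.

Return $T(Y,j)$ if it is defined.

Suppose that $Y=\bigcup\mathcal S$ as in the statement. Start with a box that contains $Y$ in its interior, and cut it recursively. Let a box $Q$ have longer side $E$. By Lemma 3.1(c), the intersections of $Q$ with the hulls of $\mathcal S$ project onto this side with total length at most $(2+\sqrt2)E$. Average over the middle half of the side. Since $2(2+\sqrt2)<7$, some perpendicular cut of $Q$ avoids $P$ and meets at most six hulls. Continue until each box contains at most one point; this happens because the longer side shrinks geometrically.

Each side of each box meets at most six hulls. So the union $Y(Q)$ of the members of $\mathcal S$ contained in $Q$ arises from $Y\cap Q$ by removing at most $24$ clusters. If $Q$ is cut into $Q'$ and $Q''$, then $Y(Q)$ is the disjoint union of $Y(Q')$, $Y(Q'')$ and at most six clusters. Adding these clusters one at a time passes only through members of $\mathcal G$. Induction from the smallest boxes shows that $T(Y(Q),j)$ is at least as good as the clusters in $Y(Q)$ whenever $j$ is at least their number. ∎

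### 3.3 A body of constant width

From here to the end of Section 5, fix a cluster $B$ with at least two points, and scale so that $d(B)=1$. The clusters different from $B$ are the *other clusters*. We use the following classical facts [MMO19].

- By Pál's theorem, $B$ lies in a convex body $W$ of constant width $1$.
- Put $u(\theta)=(\cos\theta,\sin\theta)$. There is a unique point $p(\theta)\in\partial W$ with outer normal $u(\theta)$, and $q(\theta):=p(\theta+\pi)=p(\theta)-u(\theta)$.
- The map $p$ is Lipschitz, with $p'=r\,u^\perp$ and $q'=-(1-r)u^\perp$ for a function $0\le r(\theta)\le1$.
- By Jung's theorem, $W$ lies between two concentric circles of radii $1-1/\sqrt3$ and $1/\sqrt3$. So we can fix a point $o\notin P$ with $D(o,\frac13)\subseteq W\subseteq D(o,\frac23)$.

Let $\rho(x)$ be the distance from $x$ to $W$.

**Lemma 3.3.** *The hull of every other cluster is disjoint from $W$. For $t>0$, the other clusters whose hulls meet $\{\rho\le t\}$ have total diameter at most $2t$, apart from at most two exceptions.*

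*Proof.* If the hull of $C$ met $W$, then $d(B\cup C)\le1+d(C)$, contrary to Lemma 3.1(b). For the second claim, the union of $B$ and these clusters has diameter at most $1+2t$ plus their two largest diameters. Apply Lemma 3.1(b) again. ∎

## 4 Fences

Put $h=10^{-4}$ and $N=\{\rho\le h\}$. For an absolute constant $c$, let $\mathcal F$ be the family of sets $P\cap(K_1\cup\dots\cup K_4)$, where each $K_i$ is an intersection of at most $c$ closed half-planes. Then $|\mathcal F|=n^{O(1)}$.

**Theorem 4.1 (fence).** *For a suitable $c$, some $F\in\mathcal F$ is a union of clusters and satisfies $B\subseteq F\subseteq N$. Every other cluster in $F$ has diameter less than $1$.*

### 4.1 Cutting off the farthest cluster

Call a family of other clusters *local* if all its hulls meet one set of diameter at most $1$.

**Lemma 4.2.** *Let $\mathcal S$ be a nonempty local family, and let $y$ maximize $\rho$ on $\bigcup\mathcal S$. Then $\sum_{C\in\mathcal S}d(C)<\rho(y)$. Moreover, some closed half-plane contains $W$, excludes $y$, and splits no member of $\mathcal S$.*

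*Proof.* By Lemma 3.1(b), two points of $B\cup\bigcup\mathcal S$ have distance greater than $1+\sum_{\mathcal S}d(C)$. They do not both lie in $B$. By locality they do not both lie in $\bigcup\mathcal S$. So their distance is at most $1+\rho(y)$, which proves the inequality.

Let $y_0$ be the point of $W$ nearest to $y$, and put $f(x)=\langle x-y_0,\,y-y_0\rangle/\rho(y)$. Then $f\le0$ on $W$ and $f(y)=\rho(y)$. The images under $f$ of the hulls of $\mathcal S$ have total length less than $\rho(y)$. So they miss some $t\in(0,\rho(y))$, and we take $\{f\le t\}$. ∎

### 4.2 A convex fence

Averaging alone need not give a level curve that crosses no cluster. We use four slightly tilted families of level curves. They either contain such a curve, or they expose one cluster that Lemma 4.2 can cut off.

**Lemma 4.3.** *Let $\mathcal T$ be a local family of total diameter less than $h$. Then there is a convex polygon $K$ with $O(1)$ edges and $W\subseteq K\subseteq N$ that splits no member of $\mathcal T$.*

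*Proof.* Put $\delta=h/20$, $\kappa=h/100$ and $\eta=\kappa^2\delta/32$. Take a set of $O(1)$ unit vectors that comes within $\eta/2$ of every unit vector, and define
$$G(x)=\max_u\ \min_{z\in W}\ \langle x-z,u\rangle ,$$
where $u$ ranges over this set. The function $G$ is convex and $1$-Lipschitz. It satisfies $G\le\rho$ everywhere, and $G\ge\rho-\eta$ wherever $0<\rho\le1$.

*Claim.* Let $\delta\le\rho(y)\le1$ and $x\in N\setminus\{y\}$. If $G(x)\le G(y)-\kappa|x-y|/\sqrt2$, then $\rho(x)<\rho(y)$.

Write $\ell=|x-y|$; we may assume that $x\notin W$. If $\ell>\kappa\delta/2$, then $\rho(x)\le G(x)+\eta<G(y)\le\rho(y)$.

Now let $\ell\le\kappa\delta/2$. Let $u$ be the unit vector pointing to $y$ from its nearest point in $W$, and let $u'$ attain the maximum in $G(y)$. Then $\rho(y)-\eta\le G(y)\le\rho(y)\langle u,u'\rangle$, so $|u-u'|^2\le2\eta/\delta=\kappa^2/16$. Also $\langle x-y,u'\rangle\le G(x)-G(y)$. Measuring the distance from $x$ to the same point of $W$ gives
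$$\rho(x)-\rho(y)\le\langle x-y,u\rangle+\frac{\ell^2}{2\rho(y)}\le\kappa\ell\Big(-\frac1{\sqrt2}+\frac14+\frac14\Big)<0 .$$
This proves the claim.

Let $v_1,\dots,v_4$ be the vectors $(\pm1,0)$ and $(0,\pm1)$, and put $G_j(x)=G(x)+\kappa\langle x-o,v_j\rangle$. Let $T=[\delta,h-\delta]$. For $t\in T$, the convex polygon $\{G_j\le t\}$ contains $W$ and misses $\partial N$, so it lies in $N$.

For $C\in\mathcal T$ let $I_j(C)=[\min_CG_j,\max_CG_j]$. This interval has length at most $(1+\kappa)d(C)$. If for some $j$ these intervals miss a level $t\in T$, take $K=\{G_j\le t\}$. So assume that they cover $T$ for every $j$.

Let $y_C$ maximize $G$ on $C$. Call $t\in T$ a *$j$-level of $C$* if $t\in I_j(C)$, no other interval $I_j(C')$ contains $t$, and $t\le G_j(y_C)$. The levels of $T$ covered more than once have measure at most $(1+\kappa)h-0.9h$. Furthermore, $\max_CG_j-G_j(y_C)\le\kappa\,d(C)$. Hence the $j$-levels of all clusters have total measure at least $(0.8-2\kappa)h$.

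It follows that the clusters having a $j$-level have total diameter greater than $3h/4$. This is more than three quarters of the total diameter of $\mathcal T$. So a single cluster $C$ has a $j$-level $t_j$ for each of the four values of $j$.

Put $K'=\bigcap_j\{G_j\le t_j\}$ and $y=y_C$. The polygon $K'$ splits no member of $\mathcal T$ except possibly $C$. Averaging the four inequalities $G_j(y)\ge t_j$ gives $\rho(y)\ge G(y)\ge\delta$. Since the hull of $C$ contains points at distance less than $h$ from any point where $G_1=t_1$ on it, and such a point lies in $N$, we also have $\rho(y)\le2h$.

Every $x\in K'$ satisfies $G_j(x)\le G_j(y)$ for all $j$. Hence $G(x)\le G(y)-\kappa\|x-y\|_\infty$, and the claim gives $\rho(x)<\rho(y)$ unless $x=y$.

Apply Lemma 4.2 to the family consisting of $C$ and the members of $\mathcal T$ contained in $K'$. Its farthest point lies in $C$. So the resulting half-plane is disjoint from $C$ and splits no member of this family. Intersect it with $K'$ to obtain $K$. ∎

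*Proof of Theorem 4.1.* The hull of another cluster lies beyond a supporting line of $W$, say the one at $p(\theta)$. Also $N\subseteq D(q(\theta),1+h)$. So the intersection of this hull with $N$ has diameter at most $3\sqrt h$. By Lemma 3.3, all these intersections have total diameter at most $2h+6\sqrt h<0.1$.

The set $N$ lies in an axis-parallel square of side $1+2h$. Choose a vertical and a horizontal line, each within $0.05$ of the center of the square, that miss all these intersections. Each of the four closed quadrants meets $N$ in a set of diameter less than $1$.

Fix a quadrant $E$, and let $\mathcal T$ be the local family of other clusters whose hulls meet $E\cap N$. If $\mathcal T$ is nonempty, apply Lemma 4.2 to it. This gives a half-plane $H$ disjoint from the cluster $C^*$ that contains the farthest point $y$. The remaining members of $\mathcal T$ have total diameter less than $\rho(y)-d(C^*)\le h$, so Lemma 4.3 gives a polygon $K$ for them. If $\mathcal T$ is empty, apply Lemma 4.3 to $\mathcal T$ and omit $H$.

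The set $E\cap H\cap K$ contains $B\cap E$ and splits no other cluster. Let $F$ be the set of points of $P$ in the union of these four sets. Finally, another cluster $C\subseteq F$ satisfies $1+d(C)<d(B\cup C)\le1+2h$. ∎

## 5 Cuts through a cluster

Fix $F$ as in Theorem 4.1. Let $\mathcal A$ be the family of other clusters in $F$ with at least two points. Each of them has diameter at least $1/\Delta$.

### 5.1 Areas and ports

An *interval* is a closed interval $J$ of directions, and $|J|$ is its length. Its two *arc lengths* and its *area* are
$$a(J)=\int_Jr,\qquad b(J)=\int_J(1-r),\qquad \tau(J)=a(J)\,b(J).$$
Thus $a(J)$ and $b(J)$ are the lengths of the arcs $p(J)$ and $q(J)$, and $a(J)+b(J)=|J|$. If $|J|\le\pi$, both arc lengths are at least $\tau(J)/\pi$. Call $J$ *$t$-short* if it is a union of at most seven intervals of area at most $t$.

Adding $\pi$ to all directions exchanges $p$ with $q$ and $a$ with $b$. So every statement about $p$ also holds for $q$. All rays start at $o$.

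**Lemma 5.1.** *Let $\theta,\theta'\in J$ and $s\ge0$. If $x$ lies on the ray through $p(\theta)$ and in $D(q(\theta'),1+s)$, then $\rho(x)\le4s+12\tau(J)$.*

*Proof.* Write $a,b,\tau$ for the values at $J$, and put $f(z)=|z-q(\theta')|$. If $\tau>1/12$, use $\rho(x)\le f(x)$. So let $\tau\le1/12$ and $x\notin W$.

The formulas for $p'$ and $q'$ give
$$\langle p(\theta)-q(\theta'),u(\theta)\rangle\ge1-b|J|,\qquad \langle p(\theta)-q(\theta'),u(\theta')\rangle\ge1-a|J| .$$
Since $\min(a,b)(a+b)\le2\tau$, we get $f(p(\theta))\ge1-2\tau\ge\frac56$. On the other hand, $f(o)\le\frac23$.

Write $x=p(\theta)+\mu(p(\theta)-o)$ with $\mu>0$. Convexity of $f$ gives $1+s\ge f(x)\ge1-2\tau+\mu/6$. Therefore $\rho(x)\le\frac23\mu\le4s+8\tau$. ∎

The *$t$-trace* of $C\in\mathcal A$ is the intersection of its hull with $\{\rho\le30t\}$. Let $\mathcal A_t$ be the family of clusters in $\mathcal A$ with nonempty $t$-trace. By Lemma 3.3,
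$$\text{apart from two exceptions, the members of }\mathcal A_t\text{ have total diameter at most }60t.\tag{1}$$

An arc of $\partial W$ of length $\ell$ subtends an angle of at least $3\ell/4$ at $o$, because $D(o,\frac13)\subseteq W\subseteq D(o,\frac23)$. The hull of $C\in\mathcal A$ avoids $D(o,\frac13)$, so it subtends an angle of at most $3d(C)$. Hence the points of $\partial W$ whose rays meet this hull form an arc of length at most $4d(C)$, the *shadow* of $C$.

Put $c_0=30000$. A point of $\partial W$ is a *$t$-port* if its ray meets at most $c_0$ of the $t$-traces. A $t$-port is also a $t'$-port for all $t'\le t$. Every arc of length at least $t/\pi$ contains a $t$-port: by (1), the average number of traces met is at most $2+240\pi$.

Fix $\epsilon>0$ such that $\rho>30\epsilon$ on the hulls of all other clusters. For $t\le\epsilon$, every point of $\partial W$ is a $t$-port. The algorithm never uses $\epsilon$.

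### 5.2 Roofs

For $x,y\in\partial W$, let $S(x,y)$ be the half-open sector that runs counterclockwise from the ray through $x$ to the ray through $y$. It includes the first ray and excludes the second, and $S(x,x)=\emptyset$.

A set $Z\subseteq F$ *joins* $x$ to $y$ if it splits no other cluster and $Z\cap B$ equals either $B\cap S(x,y)$ or $B\setminus S(x,y)$. This relation is symmetric in $x$ and $y$. If $Z$ joins $x$ to $y$ and $Z'$ joins $y$ to $z$, then $Z\triangle Z'$ joins $x$ to $z$.

A *roof* is obtained by intersecting $F$ with a half-open sector and at most $15$ disks, and then removing at most $3c_0$ members of $\mathcal A$. The set $F$ itself is the symmetric difference of two roofs.

**Lemma 5.2.** *Let the interval $J$ be a union of at most $15$ intervals of area at most $2t$. Any two $t$-ports $x,y\in p(J)$ are joined by a roof.*

*Proof.* We may assume that $x\ne y$ and that $p(J)$ contains the counterclockwise arc from $x$ to $y$. Put $S=S(x,y)$. Pick a direction $\theta_i$ in each of the given intervals, and let $f(z)=\max_i|z-q(\theta_i)|$.

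For $s\in[0,t]$, the set $K_s=\{f\le1+s\}$ is an intersection of at most $15$ disks and contains $W$. By Lemma 5.1, $\rho\le28t$ on the closure of $S\cap K_s$. So if $S\cap K_s$ splits $C\in\mathcal A$, then the $t$-trace of $C$ meets one of the two bounding rays or the curve $\{f=1+s\}$.

At most $2c_0$ traces meet the rays. The function $f$ is $1$-Lipschitz, so by (1) the curve meets at most $62$ traces on average over $s$. Choose such an $s$, and remove the split clusters from $F\cap S\cap K_s$. ∎

### 5.3 Loads

Let $w\colon\mathcal A\to[0,1]$ be a weight function. The *load* $w(J,t)$ is the total weight of the clusters whose $t$-trace meets a ray through $p(J)\cup q(J)$. It is monotone in both arguments.

**Lemma 5.3.** *Let $|J|\le\pi$. Let $J_1,\dots,J_s$ be nonoverlapping subintervals of $J$, all of whose arc lengths are at least $t/\pi$. Then*
$$\sum_{i=1}^sw(J_i,t)\le2w(J,t)+754+2s .$$

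*Proof.* The $2s$ arcs do not overlap, so the shadow of $C$ meets at most $2+4\pi d(C)/t$ of them. A cluster counted on the left is also counted in $w(J,t)$, and it contributes at most $2w(C)+4\pi d(C)/t$. Each exception in (1) contributes at most $s$. For the remaining clusters, the terms $4\pi d(C)/t$ sum to at most $240\pi<754$. ∎

### 5.4 Staircases

Let $m$ be the least positive integer with $60\cdot2^{1-2^m}<1/\Delta$. Then $2^m=O(\log\Delta)$. For a *base* $t\in(0,1]$ define the heights
$$\beta_i=2^{1-2^i}t\quad(0\le i\le m),\qquad\text{so that}\quad\beta_{i+1}=2^{-2^i}\beta_i .$$
By (1), $|\mathcal A_{\beta_m}|\le2$. So every point of $\partial W$ is a $\beta_m$-port.

The weight function of the base $t$ is
$$w_t(C)=\min\Big(1,\ \sum_{i:\,C\in\mathcal A_{\beta_i}}\frac{d(C)}{\beta_i}\Big).$$
Applying (1) at each height gives
$$\sum_{C\in\mathcal A}w_t(C)\le62(m+1).\tag{2}$$

A *window of level $i$* is an interval of length at most $\pi$ whose arc lengths are both at least $\beta_i/\pi$ and whose area is at most $2^{-2^i}\beta_i$.

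For every interval and every integer $\nu\ge1$, some subinterval has both arc lengths divided by exactly $\nu$. To see this, cut the interval into $\nu$ equal parts. One part has $a$-value at least the average and one has at most the average; slide one to the other. This is Lévy's chord theorem. With $\nu=2^{2^i}$, it shows that a window of level $i<m$ contains a window of level $i+1$.

A *staircase* is specified by a base $t$, an index $i\le m$, signs $e_i,\dots,e_{m-1}\in\{\pm1\}$, a number $\sigma\in[1,2]$, and two points $\bar p,\bar q$. Put $v=\bar p-o$. For $i\le l<m$, let $R_l$ be the ray with direction $v+e_l\sigma\beta_lv^\perp/20$. Let $R_m$ be the ray with direction $v$. Let $S_l$ be the half-open sector of angle less than $\pi$ between $R_{l-1}$ and $R_l$. The staircase is the symmetric difference of the sets
$$F\cap S_l\cap D(\bar q,\,1+\sigma\beta_l),\qquad l=i+1,\dots,m,\tag{3}$$
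with at most $3c_0$ members of $\mathcal A$ removed. For $i=m$ it is empty.

**Lemma 5.4.** *Fix a base $t$, and let $H_i$ be a window of level $i$ with $w_t(H_i,\beta_i)\le400$. Choose windows $H_i\supseteq\dots\supseteq H_m$ of the respective levels, and any $\theta\in H_m$. Then each arc $p(H_l)$ contains a $\beta_l$-port that is joined to $p(\theta)$ by a staircase.*

*Proof.* Put $\bar p=p(\theta)$ and $\bar q=q(\theta)$. On one side of $\bar p$, the arc $p(H_l)$ has length at least $\beta_l/(2\pi)$. This part subtends an angle greater than $\beta_l/10$. Choose $e_l$ to point to that side. Then, for every $\sigma\in[1,2]$, the ray $R_l$ meets $\partial W$ in a point $x_l\in p(H_l)$. Put $x_m=\bar p$.

All rays of $S_l$ pass through $p(H_{l-1})$, and $\tau(H_{l-1})\le\beta_l$. By Lemma 5.1, $\rho\le20\beta_l$ on the closure of $S_l\cap D(\bar q,1+\sigma\beta_l)$.

Say that $C\in\mathcal A$ is *hit at level $l$* in either of the following cases:

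- $i\le l<m$, and the $\beta_l$-trace of $C$ meets $R_l$;
- $i<l\le m$, and this trace meets the circular arc that bounds $S_l\cap D(\bar q,1+\sigma\beta_l)$.

A cluster of $\mathcal A$ that is split by a set in (3) is hit at some level, or belongs to $\mathcal A_{\beta_m}$.

Choose $\sigma$ uniformly in $[1,2]$. The angle of $R_l$ changes at rate at least $\beta_l/21$, and the radius of the circle changes at rate $\beta_l$. So $C$ is hit at level $l$ with probability at most $63d(C)/\beta_l+d(C)/\beta_l$, and only if $C\in\mathcal A_{\beta_l}$. Thus $C$ is hit at some level with probability at most $64w_t(C)$. Moreover, only clusters counted in $w_t(H_i,\beta_i)$ can be hit.

Hence for some $\sigma$ at most $64\cdot400\le c_0$ clusters are hit. For this $\sigma$, every $x_l$ is a $\beta_l$-port. All disks in (3) contain $W$. So the staircase with index $l$, after removal of the hit clusters and of $\mathcal A_{\beta_m}$, joins $x_l$ to $\bar p$. ∎

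### 5.5 Accessible directions

We treat the two parts of Theorem 1.1 together. In *version (a)*, $\lambda$ is a sufficiently large constant times $\log k$, and staircases are not allowed. In *version (b)*, $\lambda$ is a sufficiently large constant times $\log(m+1)$, so $\lambda=O(\log\log\log\Delta)$.

A direction $\theta$ is *$t$-accessible* if, for every $0<t'\le t$, there is a $2t'$-short interval $J\ni\theta$ with the following property. The arc $p(J)$ contains a $t'$-port that is joined to $p(\theta)$ by a symmetric difference of at most $\lambda$ roofs and at most one staircase, and the same holds for $q$.

**Theorem 5.5 (cuts).** *Every interval $I$ with $|I|\le\pi$ and $\tau(I)>0$ contains a $\tau(I)$-accessible direction. If $I$ is not $2\epsilon$-short, this direction can be chosen at distance at least $\sqrt\epsilon$ from both ends of $I$.*

*Proof.* We construct pairs $(J_0,t_0),\dots,(J_z,t_z)$ with $z\le\lambda$, starting from $(I,\tau(I))$. The intervals are nested and the heights $t_j$ do not increase. Each $J_j$ with $j<z$ is $2t_{j+1}$-short. Both arcs of every $J_j$ contain $t_j$-ports. The sequence ends in one of two ways:

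- **(E1)** For some $\theta\in J_z$, both $p(\theta)$ and $q(\theta)$ are $t_z$-ports.
- **(E2)** For some base $t$, the interval $J_z$ is a window of level $i$, with $t_z=\beta_i$ and $w_t(J_z,\beta_i)\le400$. In this case let $\theta$ be as in Lemma 5.4.

Such a sequence makes $\theta$ $t_0$-accessible. Indeed, choose a $t_j$-port $x_j\in p(J_j)$ for each $j$. For $x_z$ take $p(\theta)$ in case (E1), and the port from Lemma 5.4 in case (E2). By Lemma 5.2, a roof joins $x_j$ to $x_{j+1}$. So for $t'\in[t_{j+1},t_j]$ we can use $J_j$ and $x_j$.

It remains to treat $t'\le t_z$. In case (E1) use the interval $\{\theta\}$. In case (E2) use $H_l$ when $\beta_{l+1}\le t'\le\beta_l$, and use $\{\theta\}$ when $t'\le\beta_m$. The argument for $q$ is the same.

*Halving steps.* Fix a weight function $w$. Let $(J,t)$ be the current pair, with $t=\tau(J)$. If $J$ is $2\epsilon$-short, pick any $\theta\in J$ and append $(\{\theta\},\epsilon)$ if $t>\epsilon$. Then (E1) holds, and we stop.

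Otherwise there is $t'\ge2\epsilon$ such that $J$ is $2t'$-short but not $t'$-short. Necessarily $t'<t$. Going from left to right, we find seven consecutive subintervals of $J$ of area exactly $t'$. Among the middle five, at least four have length at most $|J|/2$. By Lemma 5.3, one of these four, say $J'$, satisfies
$$w(J',t')\le\tfrac12w(J,t)+191 .$$
Append $(J',t')$. Its arcs have length at least $t'/\pi$, so they contain $t'$-ports.

If the total weight is at most $M$, then after $\lceil\log M\rceil$ steps the load is at most $400$. We always attempt at least one step. An interval of area $t'$ has length at least $2\sqrt{t'}$, so the first step gives the last assertion of the theorem.

*Version (a).* Give every cluster weight $1$. After $O(\log k)$ steps the load is at most $400$, and (E1) holds for every direction in the current interval.

*Version (b).* Use the weights $w_{1/2}$. By (2), after $O(\log(m+1))$ steps we have either stopped or reached a pair $(J,t)$ with
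$$t=\tau(J),\qquad w_{1/2}(J,t)\le400,\qquad\alpha:=|J|\le\frac1{100(m+1)} .$$
Note that $t\le\alpha^2/4$. By symmetry, assume that $a(J)\ge b(J)$.

*Case 1: some subinterval $H\subseteq J$ of length $t$ has both arc lengths at least $t/\pi$.* Append $(H,t)$. We use the base $1/2$, for which $\beta_i=2^{-2^i}$. If $t\le\beta_m$, then (E1) holds.

Otherwise let $i$ be least with $\beta_i\le t$, so that $1\le i\le m$. Then $\tau(H)\le t^2/4<\beta_{i-1}^2=\beta_i$. The chord theorem with $\nu=\lfloor t/\beta_i\rfloor$ gives an interval $H'\subseteq H$ of length between $\beta_i$ and $2\beta_i$, with both arc lengths at least $\beta_i/\pi$. Its area is at most $\beta_i^2$, so it is a window of level $i$. Append $(H',\beta_i)$. Loads are monotone, so (E2) holds.

*Case 2: there is no such $H$.* Then every subinterval of length $t$ has $a<t/\pi$ or $b<t/\pi$. These alternatives exclude each other, so by continuity the same one holds for all such subintervals. The first would give $a(J)<(\alpha+t)/\pi<\alpha/2$, contrary to $a(J)\ge b(J)$. So the second holds.

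Inside $J$ take
$$s=\lfloor b(J)/t\rfloor=\lfloor1/a(J)\rfloor\ge100(m+1)$$
consecutive subintervals with $b=t$. None of them can be covered by three subintervals of length $t$, so each has $a>2t$. Each has area at most $\alpha t\le t/2$. They are therefore windows of level $0$ for the base $t$.

By Lemma 5.3 and (2), their loads with respect to $w_t$ at height $t$ sum to at most $124(m+1)+754+2s$. So one of them, say $H$, has load at most $400$. Append $(H,t)$; then (E2) holds. ∎

### 5.6 Pairs of opposite sectors

For $I=[\theta_1,\theta_2]$ with $|I|\le\pi$, put $S^+=S(p(\theta_1),p(\theta_2))$ and $S^-=S(q(\theta_1),q(\theta_2))$. These sectors are disjoint. Define $B_I=B\cap(S^+\cup S^-)$ and
$$U_I=\big(F\cap S^+\cap D(q(\theta_1),1)\cap D(q(\theta_2),1)\big)\ \cup\ \big(F\cap S^-\cap D(p(\theta_1),1)\cap D(p(\theta_2),1)\big).$$
Then $B_I\subseteq U_I$. If $I$ is divided into two intervals $I_1$ and $I_2$, then $B_I$ is the disjoint union of $B_{I_1}$ and $B_{I_2}$. If $|I|=\pi$, then $B_I=B$.

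**Lemma 5.6.**

*(a) Every point of $U_I$ is within distance $1$ of every point of $B\setminus B_I$.*

*(b) If $I$ is $2\epsilon$-short, then $B_I$ is a symmetric difference of two roofs.*

*(c) If $\tau(I)>0$ and both ends of $I$ are $\tau(I)$-accessible, then some $X_I\subseteq F$ splits no other cluster and satisfies $X_I\cap B=B_I$. This set is a symmetric difference of at most $4\lambda+6$ roofs and at most four staircases.*

*Proof.* (a) Let $x\in U_I$. We may assume that $x\in S^+\setminus W$. The derivative of $|x-q(\theta)|^2$ is $2(1-r(\theta))\langle x-q(\theta),u^\perp(\theta)\rangle$. The last factor vanishes exactly when $x$ lies on the line through $p(\theta)$ and $q(\theta)$. Since $x\notin W$, this forces $\pm u(\theta)$ to point to $x$ from its nearest point in $W$.

So $|x-q(\theta)|$ is monotone on each of two complementary half-circles of directions. Hence $\Theta=\{\theta:|x-q(\theta)|>1\}$ is connected modulo $2\pi$. The point $x$ lies beyond $p(\theta_0)$ on its ray, for some $\theta_0\in I$, and then $\theta_0\in\Theta$. By the definition of $U_I$, neither $\theta_1$ nor $\theta_2$ is in $\Theta$. Therefore $\Theta\subseteq I$.

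A point $y\in B\setminus B_I$ is not in $S^-$. So it lies on a segment from $o$ to a point $q(\theta)$ with $\theta\notin\Theta$. Both ends of this segment are within distance $1$ of $x$, because $|x-o|\le\frac23+h$. Thus $|x-y|\le1$.

(b) Cover $I$ by at most seven intervals of area at most $2\epsilon$, and pick a direction $\theta'$ in each. Intersect $F\cap S^+$ with the disks $D(q(\theta'),1)$. By Lemma 5.1, $\rho\le24\epsilon$ on the result, so it equals $B\cap S^+$. Treat $S^-$ in the same way.

(c) Apply accessibility at both ends of $I$ with $t'=\tau(I)$. The two resulting intervals, together with $I$, form an interval to which Lemma 5.2 applies. So $p(\theta_1)$ is joined to $p(\theta_2)$ by a symmetric difference of at most $2\lambda+1$ roofs and two staircases. Take its symmetric difference with $F$ if necessary, so that it meets $B$ exactly in $B\cap S^+$. Do the same for $q$, and let $X_I$ be the symmetric difference of the two sets. ∎

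## 6 The algorithm

We return to the original unit of length.

### 6.1 The table

The algorithm works in rounds. A round takes a list $\mathcal K$ of subsets of $P$ that contains the singletons, and produces a new list.

First it lists all sets that have the form of a roof or, in version (b), of a staircase. In these forms:

- $F$ is replaced by an arbitrary member of $\mathcal F$;
- the removed clusters are replaced by arbitrary members of $\mathcal K$;
- the real parameters, including $o$ and the unit of length, are arbitrary.

Let $\mathcal X$ consist of the symmetric differences of at most $4\lambda+6$ such roofs and, in version (b), at most four such staircases.

The table has an entry $A(U,X,j,\ell)\subseteq P$ for all $U,X\in\mathcal X$, all $0\le j\le k$, and all distances $\ell$ between points of $P$. Initially every entry is the empty set. The *pool* consists of $\mathcal X$ and the current entries. The algorithm makes $n+1$ passes, each of which updates all entries simultaneously.

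**Update rule.** Consider the sets $A'$ that are unions of two members of the pool and satisfy $A'\subseteq U\cap X$ and $d(A')\le\ell$. Among those for which $\mathrm{Part}(X\setminus A',j)$ succeeds, store the one for which the returned partition is best. If there is none, leave the entry unchanged.

The new list consists of the singletons and the nonempty entries $A(F,F,j,\ell)$ with $F\in\mathcal F$.

The algorithm starts with the list of singletons and performs $k$ rounds. It then returns $\mathrm{Part}(P,k)$, computed with the last list.

### 6.2 Correctness

**Lemma 6.1 (exchange).** *Let $B$ be a cluster, let $\ell=d(B)>0$, and let $U,X\in\mathcal X$. Put $A=X\cap B$. Assume the following.*

1. *$X\setminus B$ is the union of a family $\mathcal S\subseteq\mathcal C\cap\mathcal K$ of $j$ clusters, all of diameter less than $\ell$.*
2. *$A\subseteq U$, and every point of $U$ is within distance $\ell$ of every point of $B\setminus A$.*

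*If $A$ is a union of two members of the pool before some pass, then $A(U,X,j,\ell)=A$ after that pass and after all later ones.*

*Proof.* By Lemmas 3.2 and 3.1(a), $\mathrm{Part}(X\setminus A,j)=\mathcal S$. Suppose that another admissible set $A'$ yields a better partition $\mathcal S'$.

Put $B'=(B\setminus A)\cup A'$. By assumption 2, $d(B')\le\ell$. In $\mathcal C$, replace $\mathcal S$ by $\mathcal S'$ and $B$ by $B'$, omitting $B'$ if it is empty. This gives a partition $\mathcal C'$ of $P$ into at most $k$ sets, and its key is at most that of $\mathcal C$.

The two keys must therefore be equal. This forces $\mathcal S$ and $\mathcal S'$ to have equal keys, and $d(B')=\ell$. As $|\mathcal S|=|\mathcal S'|$, the family $\mathcal S\triangle\mathcal S'$ contains a member of $\mathcal S$. So its first member has diameter less than $\ell$, and is also the first member of $\mathcal C\triangle\mathcal C'$. It lies in $\mathcal S'$, because $\mathcal S'$ is better than $\mathcal S$. Hence $\mathcal C'$ is better than $\mathcal C$, a contradiction.

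So $A$ is stored. It then belongs to the pool, and the argument applies to the next pass. ∎

**Lemma 6.2.** *If $\mathcal K$ contains all clusters of diameter less than $d(B)$, then the new list contains $B$.*

*Proof.* Assume that $B$ is not a singleton, and use the notation of Sections 4 and 5. All other clusters in $F$ lie in $\mathcal K$. So every roof and staircase of Section 5 is among those listed by the algorithm.

Consider an interval $I$ with $|I|\le\pi$ whose ends are $\tau(I)$-accessible. We claim that $B_I$ is in the pool from the end of pass $|B_I|$ onwards, where pass $0$ means the start. We use induction on $\lceil|I|/\sqrt\epsilon\rceil$.

If $I$ is $2\epsilon$-short, then $B_I\in\mathcal X$ by Lemma 5.6(b). Otherwise Theorem 5.5 divides $I$, at a $\tau(I)$-accessible direction, into intervals $I_1$ and $I_2$. Each is shorter than $I$ by at least $\sqrt\epsilon$ and has area at most $\tau(I)$. So the induction hypothesis applies to both.

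If $B_{I_1}$ or $B_{I_2}$ is empty, the other one equals $B_I$, and we are done. If not, both are in the pool before pass $|B_I|$. By Lemma 5.6(a) and (c), the sets $U_I,X_I\in\mathcal X$ satisfy the assumptions of Lemma 6.1 with $A=B_I$. This proves the claim.

Both arcs of $[0,\pi]$ have length at least $1$. So Theorem 5.5 gives a $1$-accessible direction $\theta_0$. For $t\ge1$, the $t$-traces are the entire hulls of $\mathcal A$. Hence $\theta_0$ is $t$-accessible for every $t$, and by symmetry so is $\theta_0+\pi$.

Apply the claim to $[\theta_0,\theta_0+\pi]$. It shows that $B$ is in the pool after $n$ passes. Now use Lemma 6.1 with $U=X=F$. After the last pass, $A(F,F,j,d(B))=B$, where $j$ is the number of other clusters in $F$. ∎

### 6.3 Running time and proof of the main theorem

*Proof of Theorem 1.1.* By Lemma 6.2 and induction, the list after round $i$ contains every cluster whose diameter is among the $i$ smallest positive cluster diameters. After $k$ rounds it contains all of $\mathcal C$. By Lemma 3.2, the algorithm returns $\mathcal C$.

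Every list has at most $n+(k+1)n^2|\mathcal F|=n^{O(1)}$ members, regardless of the size of the previous list. So there are $n^{O(1)}$ roofs in each round.

To list the staircases, fix the member of $\mathcal F$, the removed sets, the index and the signs. The resulting subset of $P$ is determined by the signs of $O(nm)$ polynomials of bounded degree. Their nine variables are $\sigma$, $t$, the unit of length, and the coordinates of $o$, $\bar p$ and $\bar q$. Hence all staircases can be listed in time $2^m(nm)^{O(1)}$.

Thus $|\mathcal X|=n^{O(\log k)}$ in version (a). In version (b),
$$|\mathcal X|=n^{O(\lambda)}2^{O(m)}=n^{O(\log\log\log\Delta)}(\log\Delta)^{O(1)} .$$
The number of entries, the size of the pool and the time of all passes are polynomial in $n$ and $|\mathcal X|$. ∎

*Proof of Corollary 1.2.* We have $\log\Delta=O(L)$. Put $M=\log\log\Delta$. If $M\le\log^2n$, then $n^{\log M}\le n^{2\log\log n}$. Otherwise $n^{\log M}\le2^{\sqrt M\log M}=(\log\Delta)^{O(1)}$. Together with Theorem 1.1(b), this proves the first assertion.

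For the second, we may assume that $k<n$. Then the optimum is at least the smallest distance in $P$. Let $\delta=2^{-O(L)}$ be a positive rational lower bound on that distance. Choose a power of two $\eta$ between $\varepsilon\delta/(2k)$ and $\varepsilon\delta/k$, and put $g(x)=\lceil x/\eta\rceil$.

This function is nondecreasing and subadditive, and $x\le\eta g(x)<x+\eta$. So an optimal partition for $g$ has total diameter at most $\mathrm{OPT}+k\eta\le(1+\varepsilon)\mathrm{OPT}$. The values of $g$ can be computed from squared distances in polynomial time. All other comparisons involve squared distances or polynomials with rational coefficients of polynomial size. Hence the algorithm runs on a Turing machine within the stated bound. ∎

## 7 Remarks and open problems

**What the proof uses.** The objective enters only through Lemma 3.1 and the monotonicity used in Lemma 6.1. This is why every nondecreasing subadditive $g$ is allowed. Planarity is essential to our argument, which relies on the directions forming a circle and on the area of an interval.

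**The exponent.** The only nonconstant term in the exponent is the number of halving steps in Theorem 5.5. Fences, staircases and the procedure $\mathrm{Part}$ each contribute a constant.

**Open problems.**

- Is planar MSD solvable in polynomial time?
- Is it fixed-parameter tractable in $k$?
- Is there an algorithm with running time $n^{o(\log k)}$ that does not depend on the spread?
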